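\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\sm}{\setminus}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title[Optimal Universal Sets of Starting Points]{The optimal size of universal sets of starting points for Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
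We determine, up to a constant factor, how many starting points are needed to intersect the immediate basins under Newton's method of all roots of an arbitrary normalized polynomial of degree $d$. If a failure probability $\delta\in[0,1/2]$ is allowed, the answer is $d\min\{\log d,\log\log(d/\delta)\}^2$. In particular, no random set of $O(d)$ points has this property, and both the probabilistic bound $O(d(\log\log d)^2)$ of Bollob\'as, Lackmann and Schleicher and the deterministic bound $O(d(\log d)^2)$ of Hubbard, Schleicher and Sutherland have the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

The Newton map $N_p(z)=z-p(z)/p'(z)$ of a complex polynomial $p$ converges quickly once an orbit is near a simple root. To find \emph{all} roots, one has to decide where to start, and one would like to make this decision once for all polynomials of a given degree. This article determines how many starting points that takes.

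Let $\Pd$ denote the set of polynomials of degree $d$ with all roots in the unit disk $\disk$. The \emph{basin} of a root $\alpha$ consists of the points whose orbits converge to $\alpha$, and the \emph{immediate basin} $U_\alpha$ is its component containing $\alpha$. A set of starting points \emph{hits} $\alpha$ if it meets $U_\alpha$, and it \emph{fails} for $p$ if some root of $p$ is not hit. The following is known.
\begin{itemize}
\item Hubbard, Schleicher and Sutherland \cite{HSS} constructed a set of about $1.11\,d(\log d)^2$ points that fails for no $p\in\Pd$. Sets of this kind underlie the complexity bounds for Newton's method in \cite{BAS}.
\item Bollob\'as, Lackmann and Schleicher \cite{BLS} constructed a random set of $(16/\pi+o(1))\,d(\log\log d)^2$ points that fails, for each $p\in\Pd$, with probability at most $1/d$. For a smaller failure probability $\delta$, their count has an additional term linear in $\log(1/\delta)$. They conjectured that no deterministic universal set has $o(d\log d)$ points.
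\item In the experiments of Schleicher and Stoll \cite{SS}, $8d$ points on one circle were always enough. As noted in \cite{RSS}, no theory supported a linear bound.
\end{itemize}
We know of no earlier superlinear lower bound.

For $0\le\delta\le1/2$, let $\sigma(d,\delta)$ be the least $\sigma$ for which some random $\sigma$-tuple of points in $\C$ fails with probability at most $\delta$ for each $p\in\Pd$. The points may lie anywhere and have any joint distribution. Put
\[
\Lambda=\Lambda(d,\delta)=\min\{\log d,\ \log\log(d/\delta)\},\qquad \Lambda(d,0)=\log d .
\]

\begin{theorem}[Optimal Size of Universal Sets of Starting Points]
\label{Thm:Main}
There is an absolute constant $c>0$ such that, for all $d\ge3$ and $0\le\delta\le1/2$,
\[
c\,d\Lambda^2\le\sigma(d,\delta)\le(1.11+o(1))\,d\Lambda^2 ,
\]
where $o(1)\to0$ as $d\to\infty$, uniformly in $\delta$. Moreover, for large $d$, every random set of at most $c\,d(\log\log d)^2$ points fails for some $p\in\Pd$ with probability at least $1-\exp(-d^{1/5})$. The lower bounds hold even for polynomials with simple roots.
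\end{theorem}

\begin{Remark}
The main contribution is the lower bound. It turns the $O(d(\log\log d)^2)$ of \cite[Theorem~1]{BLS} into the exact order of growth. For $\delta=0$ it proves the conjecture above for immediate basins, with $d(\log d)^2$ in place of $d\log d$. Immediate basins are the subject of that theorem; we do not prove a lower bound for full basins (see Remark~\ref{Rem:Full}).

The upper bound lowers the constant $16/\pi\approx5.09$ to $1.11$ and makes the dependence on $1/\delta$ doubly logarithmic. It needs no new idea: we combine the distinction between thick and thin roots from \cite{BLS}, at a threshold depending on $\delta$, with the grid of \cite{HSS}.

\medskip\noindent
\emph{Construction of the polynomials.}
Near $\infty$, an immediate basin consists of channels. If a root has $k$ channels, their moduli can all be as small as about $1/\log k$. In suitable units, an annulus of this modulus can avoid any set of density $c(\log k)^2$, provided we may choose its shape and position (Section~\ref{Sec:Avoid}). We show that $k$ channels can be forced into prescribed shapes by a polynomial of degree only $k^{O(1)}$ (Section~\ref{Sec:Build}), and that the channels of many such roots can be moved to prescribed positions (Section~\ref{Sec:Move}). Against a deterministic set we take $k$ to be a small power of $d$. Against a random set we take $k$ to be a small power of $\log d$ and use at least $\sqrt d$ roots, each of which guesses the nearby starting points. One of the guesses is very likely to be right.
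\end{Remark}

\section{Channels and the Torus at Infinity}

Let $p\in\Pd$ and $|z|>1$. The set $\{1/(z-\alpha)\colon\alpha\in\disk\}$ is convex, so $p'(z)/p(z)=d/(z-\alpha)$ for some $\alpha\in\disk$. Hence
\begin{equation}\label{Eq:Linear}
\Bigl|N_p(z)-\frac{d-1}{d}\,z\Bigr|<\frac1d .
\end{equation}
It follows that $N_p$ is injective on $\{|z|>4\}$, and that the quotient of this region by $N_p$ is a torus. We use the following facts from \cite{HSS}; see also \cite[Section~2]{BLS}. Every root $\alpha$ has between $1$ and $d-1$ \emph{channels}. These are disjoint annuli in the torus whose lifts lie in $U_\alpha$, and whose essential simple closed curves lift to invariant curves tending to $\infty$. Their moduli are $\mu_j=\pi/\log\lambda_j$, where $\lambda_j>1$ and
\begin{equation}\label{Eq:Index}
\sum_j\frac1{\lambda_j-1}\ge1 .
\end{equation}
In particular, every root has a channel of modulus at least $\pi/\log d$.

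For the lower bound we need a model of the torus that depends only on the degree. For $D\ge2$, put
\[
\tau_D=\log\frac{D}{D-1},\quad H_D=\frac{2\pi}{\tau_D},\quad T_D=\C/(\Z+iH_D\Z),\quad \Pi_D(z)=\frac{\log z}{\tau_D}\in T_D .
\]
We have $0<2\pi D-\pi-H_D<0.4$. We call $\Im\zeta$ the \emph{height} of $\zeta\in T_D$, and write $A^\eta$ for the closed $\eta$-neighborhood of a set $A$.

To bound immediate basins from the outside, we use isolating neighborhoods in the spirit of Conley \cite{Co}. Let $p$ be any polynomial of degree $D$. For a closed set $Y\subset\C$, let $X_p(Y)$ be the closed set of points of $Y$ whose forward orbits stay in $Y\cup\{\infty\}$. A root $\alpha$ is \emph{confined to} $A\subset T_D$ if there are a closed set $Y\ni\alpha$, a compact set $A_0\subset A$ and an $\eta>0$ such that $X_p(Y)$ lies in the interior of $Y$ and, for all sufficiently large $|z|$,
\begin{equation}\label{Eq:Confined}
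z\in X_p(Y)\ \Longrightarrow\ \Pi_D(z)\in A_0,\qquad\quad \Pi_D(z)\in A_0^\eta\ \Longrightarrow\ z\in Y .
\end{equation}
Rotating the polynomial translates $A$ vertically.

\begin{lemma}\label{Lem:Confined}
If $\alpha$ is confined to $A$, then $\Pi_D(z)\in A$ for all sufficiently large $z\in U_\alpha$.
\end{lemma}
\begin{proof}
The set $U_\alpha\cap X_p(Y)$ contains $\alpha$ and is closed in $U_\alpha$. It is also open, because the orbit of each of its points, together with the limit $\alpha$, is a compact subset of the interior of $Y$, and convergence to $\alpha$ is locally uniform. Thus $U_\alpha\subset X_p(Y)$.
\end{proof}

\section{Hitting Thick and Thin Roots}

Following \cite{BLS}, call a root \emph{thick} if it has a channel of modulus at least $\pi/\Lambda$, and \emph{thin} otherwise. Fix $R\ge10$ and let
\[
V=\Bigl\{z\colon \frac{d-1}{d}R+\frac1d<|z|<R\Bigr\}.
\]
By \eqref{Eq:Linear}, $V$ embeds in the quotient torus of every $p\in\Pd$. In the metric $|dz/z|$ it has width $b\ge(1-1/R)/d$. We use the basic estimate of extremal length \cite{A}: if a conformal metric on an annulus has area $\mathcal A$ and gives every essential simple closed curve length at least $l$, then the modulus is at most $\mathcal A/l^2$.

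\begin{lemma}\label{Lem:Thick}
Divide $V$ into $m=\lfloor\Lambda/3.762\rfloor+1$ concentric annuli of equal moduli, and put $\lceil5\pi m/b\rceil$ equidistant points on the core circle of each. These points hit every thick root.
\end{lemma}
\begin{proof}
Suppose a channel $B$ contains none of the points. The core curve of $B$ has intersection number $\pm1$ with each of the $m$ circles. So on each circle, some component of the intersection with $B$ meets every essential closed curve in $B$. This component lies in an arc of angular length $2b/5m$.

In a logarithmic coordinate $w$ centered at the midpoint of this arc, the subannulus lifts to the strip $|\Re w|<b/2m$. The map $\tan(\pi mw/2b)$ sends the strip to $\disk$ and the arc to $[-it,it]$, where $t=\tanh(\pi/10)$. The ring $\disk\sm[-it,it]$ is conformally equivalent to $\{1<|z|<e^\kappa\}$ for some $\kappa$, and it doubly covers the Gr\"otzsch ring $\disk\sm[0,t^2]$. The classical bound for the latter \cite[Section~II.2]{LV} gives
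\[
\kappa>\log\frac{1+\sqrt{1-t^4}}{t}>1.881 .
\]
Transport the metric $|dz/z|$ from the round ring to the subannulus, taking the supremum over lifts. The area is at most $2\pi\kappa$. Every essential curve in $B$ runs from the arc to the boundary of the subannulus in both directions, so it gains length at least $2\kappa$. Using all $m$ subannuli, we find that the modulus of $B$ is at most $2\pi m\kappa/(2m\kappa)^2<\pi/\Lambda$.
\end{proof}

\begin{lemma}\label{Lem:Thin}
Choose $\lceil6d\Lambda\rceil$ independent points in $V$, uniformly for the area of the metric $|dz/z|$. For each $p\in\Pd$, they hit all thin roots with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
If $\Lambda=\log d$, there are no thin roots. Otherwise $e^\Lambda=\log(d/\delta)\ge\log6$. The channels of a thin root have $\lambda_j>e^\Lambda$. Since $(\lambda-1)/\log\lambda$ is increasing, \eqref{Eq:Index} gives $\sum\mu_j\ge\pi(e^\Lambda-1)/\Lambda$. Every essential curve in a channel crosses $V$, so a channel of modulus $\mu_j$ covers area at least $b^2\mu_j$ of the total area $2\pi b$. One random point therefore hits the root with probability at least $b(e^\Lambda-1)/2\Lambda\ge e^\Lambda/6d\Lambda$. The probability that some thin root is missed is at most $d\exp(-e^\Lambda)=\delta$.
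\end{proof}

\section{Avoiding Points with One Channel}\label{Sec:Avoid}

A \emph{profile of order} $n\ge1$ is a univalent function $h$ on $\{|\Im\zeta|<1/n\}$ that is real on $\R$ and satisfies $h(0)=0$ and $h(\zeta+1)=h(\zeta)+1$. It defines the closed annulus
\[
A(h)=h(\{|\Im\zeta|\le1/2n\})\subset\C/\Z .
\]
By Koebe's theorem, $|h''/h'|\le4n$ on $\R$ and $|h''/h'|\le8n$ for $|\Im\zeta|\le1/2n$. Since $h'$ has mean $1$ on $\R$, we get
\begin{equation}\label{Eq:Profile}
e^{-2n}\le h'(x)\le3n,\qquad\Bigl|\log\frac{h'(x+iy)}{h'(x)}\Bigr|\le8n|y|\qquad(x\in\R,\ |y|\le1/2n).
\end{equation}
In particular, the heights of points of $A(h)$ are bounded by an absolute constant.

\begin{lemma}\label{Lem:Avoid}
Let $n\ge7$ and let $P\subset\C/\Z$ have at most $n^2/100$ points. There are $y\in[0,1]$ and a profile $h$ of order $n$ such that the $e^{-4n}$-neighborhood of $A(h)+iy$ is disjoint from $P$ and lies in $\{-1<\Im\zeta<2\}$.
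\end{lemma}
\begin{proof}
The points within distance $r$ of $P$ cover area at most $\pi|P|r^2$. So the integral of $1/\dist(\cdot,P)$ over the unit square is at most $\int_0^\infty\min\{1,\pi|P|/s^2\}\,ds=2\sqrt{\pi|P|}$. Hence there is a $y\in[0,1]$ for which the $1$-Lipschitz function $r(x)=\min\{1,\dist(x+iy,P)\}$ satisfies
\[
I:=\int_0^1\frac{dx}{r(x)}\le1+2\sqrt{\pi|P|}\le\frac n2 .
\]
In particular $r>0$. The annulus $B=\{x+iy'\colon|y'|<r(x)\}$ is disjoint from $P-iy$. If a metric $\rho$ gives length at least $1$ to all curves $x\mapsto x+isr(x)$ with $|s|<1$, then the Cauchy--Schwarz inequality gives $1\le2I\int_0^1\rho(x+isr(x))^2r(x)\,dx$. Integrating over $s$ shows that $\rho$ has area at least $1/I$. Thus the modulus of $B$ is at least $2/n$.

As $B$ is symmetric about the real circle, its normalized uniformizing map restricts to a profile $h$ of order $n$. By \eqref{Eq:Profile} and the Koebe $1/4$-theorem, $A(h)$ has distance at least $e^{-2n-4}/8n>e^{-4n}$ from the complement of $B$.
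\end{proof}

\section{Building a Thin Root}\label{Sec:Build}

From now on $n$ is a large integer, and
\begin{equation}\label{Eq:Parameters}
k=\lceil e^{10^4n}\rceil,\quad L=\log k,\quad\eps=\frac{15}{L},\quad\ell=k^4,\quad M=k^a .
\end{equation}
The absolute integer $a\ge9$ will be chosen in the proof of Lemma~\ref{Lem:Approx}. In this section $D=kM+1$.

\begin{proposition}[A Root with Prescribed Channels]\label{Prop:Root}
Let $n$ be sufficiently large, let $h_0,\dots,h_{k-1}$ be profiles of order $n$, and let $c_0,\dots,c_{k-1}\in[-4,4]$. There is a polynomial of degree $D$ with simple roots for which $0$ is a root confined to
\[
\bigcup_{j=0}^{k-1}\bigl(A(h_j)+i(c_j+jH_D/k)\bigr).
\]
\end{proposition}

We design the dynamics on a central body and on $k$ tubes leading to $\infty$, and then approximate the design by a Newton map. All estimates are uniform in the $h_j$ and $c_j$, and $o(1)$ refers to $n\to\infty$. Implied constants and the exponents called $C$ are absolute; in particular they do not depend on $a$, although the threshold for $n$ may. A quantity is \emph{negligible} if it is eventually smaller than every fixed negative power of $k$. It stays negligible when multiplied by a fixed power of $M$.

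We write $u=z^k$, and near the $j$-th ray we use the coordinate $w$ given by $z=z_j(w)=e^{(w+2\pi ij)/k}$, so that $u=e^w$. The \emph{field} of a map $f$ is $E=1/(z-f(z))$; the field of $N_p$ is $p'/p$. If $f$ sends $w$ to $w-s$ with $0<|s|\le k$, then at that point
\begin{equation}\label{Eq:Gamma}
E\,dz=\Gamma(s)\,dw,\qquad\Gamma(s)=\frac1{k(1-e^{-s/k})}=\frac1s+O\Bigl(\frac1k\Bigr).
\end{equation}

\subsection*{The inner model}
With $v=2(1+u)^2-2$ and the principal $k$-th root, define
\[
f_\inn(z)=z\gamma(u),\qquad\gamma(u)=\Bigl(\frac{4+2u}{k}\Bigr)^{1/k}\frac{v}{1+v}\qquad(\Re u>-2).
\]
Then $f_\inn(z)^k=F(u):=v^{k+1}/\bigl(k(1+v)^k\bigr)$. Let $E_\inn$ be the field of $f_\inn$, and let $\Omega$ be the starlike set $\{z\colon\Re u\ge-1,\ |u|\le k/10\}$.

\begin{lemma}\label{Lem:Inner}
The function $E_\inn-1/z$ is holomorphic and $O(k^2)$ on $\Omega$. If $z\in\Omega$ and $\Re u\le-1+3k^{-2}$, then $|f_\inn(z)|\le3$ and $\Re F(u)<-2$.
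\end{lemma}
\begin{proof}
If $\Re u=-1$, then $v\le-2$, so
\[
F(u)=-\frac{|v|^{k+1}}{k(|v|-1)^k}\le-\Bigl(1+\frac1k\Bigr)^{k+1}<-e .
\]
Within distance $3k^{-2}$ of this line we have $F'/F=O(k)$ and $|v/(1+v)|\le2+o(1)$. This proves the second claim.

For the first, note that $E_\inn-1/z=\gamma/(z(1-\gamma))$ and $\gamma(0)=0$. We check that $\gamma\ne1$ in the interior of $\Omega$. If $\Im u>0$, then $\Im v>0$ and $0<\arg\gamma<\pi+\pi/2k$; the case $\Im u<0$ is symmetric. Let $u$ be real. For $-2<v<-1$ we have $\gamma>2(2/k)^{1/k}>1$, at $v=-1$ there is a pole, and for $-1<v<0$ we have $\gamma<0$. For $u\ge0$ the function $\gamma$ increases, and $|\gamma^k|=1/5+o(1)$ when $|u|=k/10$.

Finally, on $\partial\Omega$ we have $|\gamma^k-1|=|F(u)-u|/|u|\ge1/k$, hence $|\gamma-1|\ge1/2k^2$. The maximum principle gives the bound.
\end{proof}

For $\Re w>0.6L$, the map $f_\inn$ is given in the coordinate $w$ by
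\begin{equation}\label{Eq:Doubling}
\begin{split}
\mathcal F(w)&=2w-\log(k/2)+\log(1+2/u)-k\log(1+1/v)\\
&=2w-\log(k/2)+O(k^{-1/5}),
\end{split}
\end{equation}
and this formula is holomorphic on the whole half-plane. So $\mathcal F$ has a real fixed point $w_*=\log(k/2)+o(1)$ with multiplier $\beta=2+o(1)$, and $\mathcal F''=O(k^{-1/5})$ for $|w-w_*|\le L/4$. Its linearizing map $\lim_m\mathcal F^{m}(w_*+\beta^{-m}y)$ is therefore defined for $|y|\le L/5$ and equals $w_*+y+O(k^{-1/5}|y|^2)$. Substituting $y=-L\beta^{-\zeta}/100$, we obtain a holomorphic function $\psi_0$ on $\Re\zeta\ge-3$ with $\mathcal F(\psi_0(\zeta))=\psi_0(\zeta-1)$ for $\Re\zeta\ge-2$, and
\begin{equation}\label{Eq:Psi0}
\psi_0(\zeta)=w_*-\frac{L}{100}\beta^{-\zeta}+o(1),\qquad\psi_0'(\zeta)=(1+o(1))\frac{L\log\beta}{100}\beta^{-\zeta}.
\end{equation}

\subsection*{The outer model}
Let $p_\out(z)=z(z^k+M)^M$, a polynomial of degree $D$, and let $E_\out=p_\out'/p_\out$. For $\Re w>0.6L$, its Newton map is $w\mapsto w-s(w)$, where
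\[
s(w)=k\tau_D+k\log\Bigl(1+\frac MDe^{-w}\Bigr)=\frac{1+o(1)}{M}+(1+o(1))e^{-w}.
\]
Let $Q_\inn$ be the primitive of $E_\inn-E_\out$ on $\Omega$ that vanishes at $0$. By Lemma~\ref{Lem:Inner}, it is holomorphic, and both $Q_\inn$ and $Q_\inn'$ are $O(k^2)$.

\begin{lemma}\label{Lem:Outer}
There is a holomorphic function $\psi_1$ on $\{\Re\xi>-10,\ |\Im\xi|<10\}$, real on the real axis, such that $\psi_1(\xi-1)=\psi_1(\xi)-s(\psi_1(\xi))$, $\psi_1(0)=w_*+1+o(1)$, and:
\begin{enumerate}
\item if $\xi$ is real and $|\xi'-\xi|\le20$, then $\psi_1'(\xi')=s_\xi(1+O(s_\xi))$, where $s_\xi=s(\psi_1(\xi))=O(1/k)$;
\item $e^{\psi_1(\xi)}=(1+o(1))(ek/2+\xi)$ for $0\le\xi\le10\ell^2$;
\item $\psi_1(\xi)/k\tau_D-\xi$ tends to an integer as $\Re\xi\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the half-strip $\{\Re w>L-5,\ |\Im w|<1\}$, the map $w-s(w)$ has derivative $1+o(1)$, and it sends the boundary to the outside. So it has a univalent inverse $G$ from the half-strip into itself, with $\Re G(w)\ge\Re w+k\tau_D$ and $G(w)=w+k\tau_D+O(e^{-\Re w})$. Hence $\kappa(w)=\lim_m(G^m(w)/k\tau_D-m)$ exists and satisfies $\kappa\circ G=\kappa+1$. It is univalent, and $\kappa(w)-w/k\tau_D\to0$ as $\Re w\to\infty$.

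For real $x\ge L-3$ we have $\kappa(x)-\kappa(x-s(x))=1$, so Koebe's theorem gives $\kappa'(x)=(1+O(s(x)))/s(x)$. Thus $\kappa^{-1}$ is univalent on the disk of radius $1/5s(x)$ about $\kappa(x)$. Put $\psi_1(\xi)=\kappa^{-1}(\xi+\lfloor\kappa(w_*+1)\rfloor)$. Then (3) is clear, and (1) follows from Koebe's theorem on these disks. By (1), $(e^{\psi_1})'=(1+o(1))(1+e^{\psi_1}/M)$ on the real axis. This gives (2), since $\ell^2=o(M)$.
\end{proof}

\subsection*{The tubes}
Fix $j$ and write $h=h_j$, $c=c_j$. For a complex parameter $t$ with $|t|\le1/100$, put
\begin{gather*}
\chi(\zeta)=\frac1{1+e^{-L(\zeta-L)/1000}},\qquad\omega(\xi)=e^{-(\xi-\ell^2)^2/\ell^2}\sin\pi\xi,\\
\psi_2(\zeta)=\psi_1\bigl(h(\zeta)+t\omega(h(\zeta))+ic\bigr),\qquad\Phi=(1-\chi)\psi_0+\chi\psi_2 .
\end{gather*}
We consider $\Phi$ on the half-strip $\{\Re\zeta\ge-3,\ |\Im\zeta|\le5\eps\}$. It passes from the inner model to the outer one and gives the tube the shape $h$. The role of $t$ will appear in Lemma~\ref{Lem:Tuning}. From the decay of $\chi$, $1-\chi$ and $\omega$ we see that
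\begin{equation}\label{Eq:Ends}
\begin{aligned}
&\Phi-\psi_0\text{ is negligible}&&\text{for }\Re\zeta\le L/2,\\
&\Phi-\psi_2\text{ is negligible}&&\text{for }\Re\zeta\ge3L/2,\\
&\Phi(\zeta)-\psi_1(h(\zeta)+ic)=O(e^{-\Re\zeta/2})&&\text{for }\Re\zeta\ge2\ell^2-1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{Lem:Tube}
We have $|\arg\Phi'|\le\pi/4$, so $\Phi$ is univalent. Moreover:
\begin{enumerate}
\item $1/kM\le|\Phi'|\le k$ everywhere, $|\Phi'|\ge k^{-9}$ for $\Re\zeta\le9\ell^2$, and $|\Phi'|\ge k^{-2}$ for $\Re\zeta\le2L$;
\item $|\Im\Phi|\le1.1$ for $\Re\zeta\ge-1$, and $|\Im\Phi|\le0.6$ for $\Re\zeta\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write
\[
\Phi'=(1-\chi)\psi_0'+\chi\psi_2'+\frac{L}{1000}\chi(1-\chi)(\psi_2-\psi_0).
\]
The arguments of $\chi$ and $1-\chi$ are at most $0.075$ in absolute value. Since $5\eps\le0.0075/n$, \eqref{Eq:Profile} gives $|\arg h'|\le0.06$ and $|\Im h|\le0.03$; also $|h(\zeta)-\zeta|\le2$. Hence $|\omega'(h)|\le4$, and $|\arg\psi_2'|\le0.11+o(1)$ by Lemma~\ref{Lem:Outer}. The arguments of $\psi_0'$ and $\psi_2-\psi_0$ are $o(1)$, by \eqref{Eq:Psi0} and because $\Re\psi_2\ge w_*+1-o(1)$ and $\Im\psi_2=o(1)$. So all three terms lie in the sector $|\arg|\le\pi/4$.

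It follows that $|\Phi'|$ is at least the modulus of each term. For $\Re\zeta\le L$, the first term is at least $1/k$. For $\Re\zeta\ge L$, the second is at least a constant times $e^{-2n}s_{\Re\zeta}$. Since $e^{-2n}\ge k^{-1/2}$, Lemma~\ref{Lem:Outer} gives the lower bounds in (1). The upper bound is immediate.

For $\Re\zeta\le L/2$, \eqref{Eq:Psi0} gives $|\Im\Phi|\le0.52\cdot\beta^{-\Re\zeta}+o(1)$. For $L/2\le\Re\zeta\le2L$ we have $\Phi=w_*+\chi+o(1)$ and $|\Im\chi|\le0.075$. Beyond that, $\Im\Phi=o(1)$. This proves (2).
\end{proof}

For $2\le m\le5$, define the \emph{tube}
\[
\mathcal T_{j,m}=\{z_j(\Phi(\zeta))\colon\Re\zeta\ge-1,\ |\Im\zeta|\le m\eps\}.
\]
Tubes with different $j$ are disjoint and lie in $\{\Re u>0\}$. We use $\zeta$ as a coordinate on $\mathcal T_{j,5}$. Let $f_j$ be the map $z_j(\Phi(\zeta))\mapsto z_j(\Phi(\zeta-1))$, and let $E_j$ be its field. Let $Q_j$ be the primitive of $E_j-E_\out$ on the tube that agrees with $Q_\inn$ at $\zeta=0$. By \eqref{Eq:Gamma},
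\begin{equation}\label{Eq:Qj}
dQ_j=\bigl[\Gamma\bigl(\Phi(\zeta)-\Phi(\zeta-1)\bigr)-\Gamma\bigl(s(\Phi(\zeta))\bigr)\bigr]\Phi'(\zeta)\,d\zeta .
\end{equation}
The part of the tube with $\Re\zeta\le2$ lies in $\Omega$, and there $Q_j-Q_\inn$ is negligible by \eqref{Eq:Ends}.

We want $\log(p/p_\out)$ to be close to $Q_j$ on the $j$-th tube. All tubes end at $\infty$, so the $Q_j$ must have a common limit there. The parameter $t$ lets us arrange this.

\begin{lemma}\label{Lem:Tuning}
For some $t$ with $|t|\le1/100$, both $Q_j$ and $E_j-E_\out$ are $O(M^3e^{-\Re\zeta/2})$ for $\Re\zeta\ge2\ell^2$.
\end{lemma}
\begin{proof}
By \eqref{Eq:Ends} and Lemma~\ref{Lem:Tube}, the bracket in \eqref{Eq:Qj} is $O(k^2M^2e^{-\Re\zeta/2})$ in this range. So $Q_j$ has a limit $I(t)$ at the end of the tube, holomorphic in $t$, and it suffices to find a zero of $I$.

We integrate \eqref{Eq:Qj} along the real axis. The value at $\zeta=0$ and the integral over $[0,2L]$ are $O(k^3)$, because there the bracket is $O(k^2)$ and the path $\Phi$ has length $O(L)$. The integral over $[2\ell^2,\infty)$ is negligible. In between, we replace $\Phi$ by $\psi_2$ at a negligible cost and substitute $\xi=h(\zeta)$. Put $\Delta(\xi)=\omega(\xi)-\omega(\xi-1)$. Since $h(\zeta-1)=\xi-1$, Lemma~\ref{Lem:Outer}(1) and \eqref{Eq:Gamma} turn the integrand into
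\[
(1+t\omega')\Bigl(\frac1{1+t\Delta}-1\Bigr)+O(s_\xi)=-t\Delta+t^2(\Delta^2-\omega'\Delta)+O(|t|^3|\Delta|+s_\xi).
\]
Here $\int_0^{3\ell^2}s_\xi\,d\xi=O(L)$ and $\int|\Delta|=O(\ell)$, while $\int\Delta$ telescopes and is negligible. Also $\Delta-2\omega$ has $L^1$-norm $O(1)$. Hence $\int\omega'\Delta=O(1)$ and $\int\Delta^2=4\int\omega^2+O(1)=\sqrt{2\pi}\,\ell+O(1)$. Altogether,
\[
I(t)=\sqrt{2\pi}\,\ell t^2+O(\ell|t|^3)+O(k^3).
\]
Since $\ell=k^4$, the first term dominates on a circle $|t|=t_0$, where $t_0$ is a small absolute constant. By Rouch\'e's theorem, $I$ has a zero inside this circle.
\end{proof}

For each $j$ we fix such a value of $t$.

\subsection*{From the design to a polynomial}
For real $m\in[2,5]$, define the \emph{body} $\mathcal B_m\subset\Omega$ and the set $Y_m$ by
\begin{gather*}
\mathcal B_m=\{z\colon\Re u\ge-1+(5-m)k^{-2},\ |u|\le e^{w_*-L/100+m}\},\\
Y_m=\mathcal B_m\cup\bigcup_j\mathcal T_{j,m}.
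\end{gather*}
The part of a tube with $\Re\zeta\le0$ lies in the interior of the body, and the part with $\Re\zeta\ge1$ is disjoint from it. By Lemma~\ref{Lem:Tube}, the distance from $Y_m$ to the complement of $Y_{m+1/5}$ is at least $M^{-2}$, and it is at least $k^{-C}$ within $\{|u|\le5\ell^2\}$.

\begin{lemma}\label{Lem:Approx}
If $a$ is a sufficiently large absolute constant, then there are a negligible $\nu$ and a polynomial $p$ of degree $D$, with simple roots and $p(0)=0$, such that
\[
\Bigl|\frac{p'}p-E_\inn\Bigr|\le\nu\ \text{ on }\mathcal B_2,\qquad\Bigl|\frac{p'}p-E_j\Bigr|\le\frac{\nu}{|z|^2}\ \text{ on }\mathcal T_{j,5/2}\cap\{\Re\zeta\ge0\}.
\]
\end{lemma}

The proof uses the standard $\dbar$-approach to polynomial approximation. We need H\"ormander's theorem \cite[Theorem~4.4.2]{H}: if $\varphi$ is subharmonic on $\C$ and $\int|f|^2e^{-\varphi}<\infty$, then $\dbar U=f$ has a solution with
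\begin{equation}\label{Eq:Hormander}
\int_\C|U|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\C|f|^2e^{-\varphi}.
\end{equation}

\begin{proof}
\emph{Gluing.} Define $Q$ on $Y_5$ as follows. It equals $Q_\inn$ on the body and on the parts of the tubes with $\Re\zeta\le1$. On the $j$-th tube it equals $Q_j$ for $\Re\zeta\ge2$, and in between we interpolate by a fixed smooth function of $\Re\zeta$. Choose a smooth cutoff $\theta$ with gradient at most $k^C$ that equals $1$ on $Y_4\cap\{|u|\le3\ell^2\}$ and is supported in the interior of $Y_5\cap\{|u|\le4\ell^2\}$.

By Lemma~\ref{Lem:Outer}(2), tube points with $|u|\le4\ell^2$ have $\Re\zeta\le5\ell^2$, and those with $|u|\ge3\ell^2$ have $\Re\zeta\ge2\ell^2$. So $\theta Q$ and its gradient are at most $k^C$. By Lemma~\ref{Lem:Tuning}, $\dbar(\theta Q)$ is negligible outside the \emph{collar}
\[
\mathcal C=(Y_5\sm Y_4)\cap\{|u|\le3\ell^2\}.
\]
Let $W$ be the Cauchy transform of the restriction of $\dbar(\theta Q)$ to $\C\sm\mathcal C$. It is negligible and vanishes at $\infty$, since the support lies in $\{|z|\le2\}$. Put $Z=\exp(\theta Q-W)$. Then $\dbar Z$ vanishes outside $\mathcal C$, and $|Z|$, $1/|Z|$ and $|\dbar Z|$ are at most $\exp(k^C)$.

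\emph{The weight.} Let $K=Y_3\cup\{|u|\ge2M\}\cup\{\infty\}$, a continuum in the sphere. Let $g$ be the sum of the Green functions of its complement with poles at the $k$ points where $u=-M$, each extended by zero. Then $\varphi=2M(g+\log|z^k+M|)$ is subharmonic on $\C$. We claim that
\begin{equation}\label{Eq:Green}
g\ge k^{-C}M^{-2/3}\quad\text{on }\mathcal C .
\end{equation}
In each coordinate $w$, the rectangle $\{L<\Re w<\log2M,\ \pi/4<\Im w<7\pi/4\}$ is disjoint from $K$ by Lemma~\ref{Lem:Tube}(2). It has height $3\pi/2$ and contains the pole $\log M+i\pi$. Comparison with its Green function shows that $g$ is at least a constant times $M^{-2/3}$ at $w=2L+i\pi$, that is, wherever $u=-k^2$.

By Harnack's inequality, it now suffices to join each point of $\mathcal C$ to such a point by a path, away from the poles, along which the integral of $1/\dist(\cdot,K)$ is $O(L)$. There are two cases. If $\Re u<-1+k^{-2}$, then $|u|\le k$, and we take the straight segment to $-k^2$ in the $u$-plane. Otherwise the point has $w$-distance at least $1$ from $\mathcal B_3$ and at least $k^{-C}$ from the tubes $\mathcal T_{j,3}$. The edges of the tubes are graphs of $1$-Lipschitz functions of $\Re w$, because $|\arg\Phi'|\le\pi/4$. So we can move vertically away from the nearest tube to $\Im w=\pm\pi$, and then horizontally to $\Re w=2L$. This proves \eqref{Eq:Green}.

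\emph{Approximation.} Solve $\dbar U=(z^k+M)^M\dbar Z$ with the bound \eqref{Eq:Hormander}. The function $P=(z^k+M)^MZ-U$ is entire, and $|P|^2|z|^{-2kM-4}$ is integrable near $\infty$. So $P$ is a polynomial of degree at most $kM$. For $r=P/(z^k+M)^M$ we obtain
\[
\int_K\frac{|r-Z|^2}{(1+|z|^2)^2}\le\int_{\mathcal C}|\dbar Z|^2e^{-2Mg}\le\exp\bigl(k^C-k^{-C}M^{1/3}\bigr).
\]
Take $C$ large enough for all the estimates so far. It does not depend on $a$, so we can choose $a$ such that the right side is at most $\exp(-k^{C+1})$. The function $r-Z$ is holomorphic in the interior of $K$, including $\infty$. By the mean value inequality, $r/Z-1$ is negligible on $Y_{14/5}\cup\{|u|\ge3M\}$. In particular $P(0)\ne0$ and $\deg P=kM$. A small perturbation of $P$ preserves all this and makes its roots simple.

Put $p=zP=p_\out r$. The holomorphic functions $re^{-Q_\inn}-1$ on $\mathcal B_{14/5}$, $re^{-Q_j}-1$ on $\mathcal T_{j,14/5}$, and $r-1$ on $\{|u|\ge3M\}\cup\{\infty\}$ are negligible. Cauchy's estimate for the first two gives the claim where $|u|\le4M$. Where $|u|\ge4M$, it shows that $z^2r'/r$ is negligible, and so is $z^2(E_j-E_\out)$ by Lemma~\ref{Lem:Tuning}.
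\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Root}]
Take $p$ from Lemma~\ref{Lem:Approx}. Put $Y=Y_2$, $X=X_p(Y)$ and $x_0=w_*-L/100+2$. Note that $Y\subset\{\Re u>-1\}$. The boundary of $Y$ has three parts, and we show that $X$ avoids each of them.

First consider boundary points of the body with $\Re u=-1+3k^{-2}$. There $N_p-f_\inn$ is negligible, so $\Re(N_p(z)^k)<-1$ by Lemma~\ref{Lem:Inner}. These points leave $Y$ in one step.

Next let $z\in X$ have coordinate $w$ with $|\Im w|\le\pi$ and $w_*-L/40\le\Re w\le x_0$. By \eqref{Eq:Doubling}, its first four iterates have coordinates $w_*+2^m(w-w_*)+o(1)$, $m\le4$, and lie in the body. Points of the body with large $|u|$ have $|\arg u|\le\pi/2+o(1)$, and doubling such an argument gives at most $\pi+o(1)$. So by induction all these coordinates have imaginary part at most $\pi/2+o(1)$ in absolute value, and
\begin{equation}\label{Eq:Narrow}
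|\Im w|\le\pi/32+o(1)<0.099 .
\end{equation}
On the other hand, $L\eps\log\beta/100>0.103$. By \eqref{Eq:Psi0}, points of $X$ with $\Re w=x_0$ therefore lie in the interior of a tube.

It remains to treat the edges of the tubes. On $\mathcal T_{j,5/2}\cap\{\Re\zeta\ge0\}$ we have $1/E_j=O(|z|)$, so $N_p-f_j=O(\nu)$. By Lemma~\ref{Lem:Tube}, $N_p$ acts there as
\[
\zeta\longmapsto\zeta-1+O(\nu k^2M/|z|).
\]
Since $|z|\ge e^{\Re\zeta/2D}$, the sum of the errors along an orbit is negligible. Thus a point of $X\cap\mathcal T_{j,2}$ with $\Re\zeta\ge0$ reaches the region $-1-o(1)\le\Re\zeta<0$ with a negligible change in $\Im\zeta$. There \eqref{Eq:Narrow} applies, and \eqref{Eq:Psi0} gives $|\Im\zeta|\le0.97\eps$. So the original point has $|\Im\zeta|\le\eps$. Hence $X$ lies in the interior of $Y$.

Finally, \eqref{Eq:Ends} and Lemma~\ref{Lem:Outer}(3) show that on the $j$-th tube
\[
\Pi_D(z)-h_j(\zeta)-i(c_j+jH_D/k)\longrightarrow0\quad\text{in }T_D\text{ as }\Re\zeta\to\infty .
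\]
Let $A_0$ be the union of the sets $h_j(\{|\Im\zeta|\le3\eps/2\})+i(c_j+jH_D/k)$. Then \eqref{Eq:Confined} holds for small $\eta$; the second implication uses Rouch\'e's theorem. Since $3\eps/2\le1/2n$, the proposition follows.
\end{proof}

\section{Moving the Channels}\label{Sec:Move}

The channels in Proposition~\ref{Prop:Root} are almost equally spaced, whereas a set of starting points may be very dense in some places. We also need many such roots in one polynomial. Both problems are solved by cutting two tori open and joining them.

\begin{lemma}\label{Lem:Join}
Let $p_1,p_2$ have simple roots and degrees $D_1,D_2\ge2$. Put $D=D_1+D_2$ and $\Delta=(H_D-H_{D_1}-H_{D_2})/2\in(1,2)$, and let $b\ge3$. Suppose that, for $\iota=1,2$, some roots $\alpha$ of $p_\iota$ are confined to sets $A_\alpha\subset\{b\le\Im\zeta\le H_{D_\iota}-b\}$. Then there is a polynomial of degree $D$ with simple roots that has, for each such $\alpha$, a root confined to the $Ce^{-b}$-neighborhood of
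\[
A_\alpha\quad\text{if }\iota=1,\qquad A_\alpha+i(H_{D_1}+\Delta)\quad\text{if }\iota=2 .
\]
Here $C$ is an absolute constant.
\end{lemma}
\begin{proof}
We put a tiny copy of $p_1$ at $0$ and a tiny copy of $p_2$ at $1$. From a distance, the result looks like $q=z^{D_1}(z-1)^{D_2}$, so we begin with
\[
N_q(z)=z\,\frac{(D-1)z-(D_1-1)}{Dz-D_1}.
\]
This real quadratic map has a critical point between its two zeros, with critical value in $(0,1)$. Exchanging the roles of $0$ and $1$ shows that the other critical value is in $(0,1)$ too. So on $\C\sm[0,\infty)$ there is a univalent inverse branch $G$ that preserves the negative axis. Since $N_q$ is real, $G$ maps the slit plane into itself. Its iterates tend to $\infty$ on the negative axis, and hence locally uniformly.

Extending the linearizing map of $N_q$ at $0$ by means of $G$, we get for each $\varrho_1>0$ a univalent map $\Psi$ from the strip $\{0<\Im\zeta<H_{D_1}\}$ to the slit plane with
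\[
N_q(\Psi(\zeta))=\Psi(\zeta-1),\qquad\Psi(\zeta)\sim\varrho_1e^{\tau_{D_1}\zeta}\ \text{ as }\Re\zeta\to-\infty .
\]
The limit $\Theta(\zeta)=\lim_m(\log\Psi(\zeta+m)/\tau_D-m)$ exists and maps the strip univalently into $\{0<\Im\zeta<H_D\}$. It commutes with $\zeta\mapsto\zeta+1$ and sends midline to midline. We choose $\varrho_1$ so that $\Re(\Theta(\zeta)-\zeta)$ has mean zero.

The periodic function $\Theta''/\Theta'$ has mean zero, and by Koebe's theorem it is at most $4$ at distance $1$ from the boundary of the strip. Its Fourier series shows that it is $O(e^{-2\pi y})$ at distance $y\ge2$. Integrating twice along horizontal lines, we obtain
\begin{equation}\label{Eq:Transit}
\Theta(\zeta)=\zeta+i(H_D-H_{D_1})/2+O(e^{-b})\qquad(b-1\le\Im\zeta\le H_{D_1}-b+1),
\end{equation}
with an absolute constant. Define $\varrho_2$ in the same way, using the coordinate $1-z$. For a large integer $m$, put $r_\iota=\varrho_\iota e^{-m\tau_{D_\iota}}$ and
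\[
p(z)=p_1(z/r_1)\,p_2((1-z)/r_2).
\]

Let $\alpha$ be one of the given roots of $p_1$, with data $Y$, $A_0$, $\eta$ and $X=X_{p_1}(Y)$. We may take $\eta\le e^{-b}$, and we regard $A_0$ as a periodic subset of the strip. From here on, constants may depend on these data, but not on $m$ or on the large radius $R$ chosen below. Put
\[
Y'=r_1\bigl(Y\cap\{|y|\le R\}\bigr)\ \cup\ \bigl(\Psi(A_0^\eta)\cap\{|z|\ge r_1R/2\}\bigr),\qquad X'=X_p(Y').
\]

For $z=\Psi(\zeta)$ in the second piece we have $|\Psi'|\asymp|z|$, $|z-1|\asymp1+|z|$ and $|q'/q|\asymp1/|z|$. Also $p'/p-q'/q=O(r_1|z|^{-2}+r_2|z-1|^{-2})$. Therefore
\[
N_p(\Psi(\zeta))=\Psi\Bigl(\zeta-1+O\bigl(r_1/|z|+r_2\min\{|z|,1/|z|\}\bigr)\Bigr).
\]
Since $|\Psi|$ behaves exponentially at both ends of the strip, the errors along an orbit in this piece add up to $O(1/R+r_2)$. Fix $R>|\alpha|$ so large that this sum is less than $\eta/4$ for large $m$, and that \eqref{Eq:Confined} holds for $p_1$ beyond radius $R/4$.

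Now let $m\to\infty$. In the coordinate $y=z/r_1$, the maps $N_p$ converge to $N_{p_1}$, locally uniformly on $\C$ in the spherical metric. All finite limit points of the sets $Y'/r_1$ lie in $Y$, by \eqref{Eq:Confined}. Hence all finite limit points of the sets $X'/r_1$ lie in $X$. Each point of $X\cap\{|y|\le R\}$ has a neighborhood that lies in $Y'/r_1$ for large $m$: use the first piece if $|y|<R$ and the second if $|y|=R$. So, for large $m$, the points of $X'$ with $|y|\le R$ are interior to $Y'$.

The orbit of a point $\Psi(\zeta)\in X'$ with $|y|>R$ stays in the second piece until it enters $\{R/3\le|y|\le R\}$. It is then close to $X$, so its $\zeta$-coordinate is within $\eta/4$ of $A_0$ if $m$ is large. Hence $\zeta\in A_0^{\eta/2}$, and this point is interior to $Y'$ as well. As $\Pi_D(\Psi(\zeta))-\Theta(\zeta)\to0$ for $\Re\zeta\to\infty$, the root $r_1\alpha$ of $p$ is confined to $\Theta(A_0^{2\eta/3})$.

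The same argument applies to the roots of $p_2$, with an extra translation by $iH_D/2$ that comes from the coordinate $1-z$. The lemma follows from \eqref{Eq:Transit} after a rotation of $p$.
\end{proof}

\begin{corollary}[Many Roots with Prescribed Channels]\label{Cor:Layout}
Let $n$ be sufficiently large, let $k$ and $M$ be as in \eqref{Eq:Parameters}, and let $d\le e^M$ and $J\ge1$. Suppose that the heights $y_1<\dots<y_{Jk}<y_{Jk+1}=y_1+H_d$ have consecutive differences at least $8M$, and let $h_1,\dots,h_{Jk}$ be profiles of order $n$. Then some polynomial of degree $d$ with simple roots has, for each $m=1,\dots,J$, a root confined to the $1/k$-neighborhood of
\[
\bigcup_{(m-1)k<j\le mk}\bigl(A(h_j)+iy_j\bigr).
\]
\end{corollary}
\begin{proof}
Take $J$ polynomials from Proposition~\ref{Prop:Root} with the given profiles; the offsets $c_j$ will be specified at the end. In the torus of each, call the circles at heights $jH_D/k$ \emph{base lines}, where $D=kM+1$. The gaps between them have height $B=H_D/k\in(6M,7M)$. We apply Lemma~\ref{Lem:Join} repeatedly, rotating each time so that the cut is in the middle of a gap, and we move the base lines by the translations in the lemma.

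First join the $J$ polynomials one after another, always cutting between the last and the first base line. Gaps of heights $B'$ and $B$ are replaced by two gaps of height $(B'+B)/2+\Delta$, so all gaps stay in $[B,B+4]$. We now have $Jk$ base lines in the right cyclic order.

Next, joining a polynomial of degree $D'$ with $z^m-1$ widens one gap by $H_{D'+m}-H_{D'}$ and leaves the others unchanged. For $m=2,3,\dots$, this amount starts below $14$ and grows in steps smaller than $7$. Regard the first base line as having height $y_1$. Treating the gaps in order, we can bring the $j$-th base line within distance $4$ of $y_j$, for $j=2,\dots,Jk$. The degree $D'$ reached in this way satisfies $H_{D'}\le y_{Jk}-y_1+B+8\le H_d-M+8$. So $d-D'\ge2$, and one more join in the last gap gives degree $d$.

The positions of the base lines do not depend on the offsets. We can therefore choose the offsets in $[-4,4]$ so that they make up the differences to the $y_j$ exactly. There are at most $d$ joins, and in each we may take $b=2M$. The total error is at most $Cde^{-2M}<1/k$.
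\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For the upper bound, combine Lemmas~\ref{Lem:Thick} and~\ref{Lem:Thin}, and let $R\to\infty$ with $d$. Since $\Lambda\ge\log\log d$, the number of points is at most
\[
\Bigl(\frac{5\pi}{3.762^2}+o(1)\Bigr)d\Lambda^2\le(1.11+o(1))\,d\Lambda^2 .
\]

For the lower bound we may assume that $d$ is large. As in Yao's principle \cite{Y}, we first construct a random polynomial that is likely to defeat any fixed small set. Choose $n$ maximal such that $k$ from \eqref{Eq:Parameters} satisfies
\[
k^{a+2}\le\sqrt d,\qquad4k^4\le\log(d/\delta);
\]
the second condition is void if $\delta=0$. Successive values of $k$ have bounded ratios, so $n\ge c'\Lambda$ for an absolute $c'>0$, and $M\ge k^9\ge\log d$.

Call the sets $\{3m\le\Im\zeta<3m+3\}\subset T_d$, for integers $0\le m<\lfloor H_d/3\rfloor$, \emph{bands}, and tile each band by $3k^2$ squares of side $1/k$. Form $J=\lfloor H_d/36kM\rfloor$ disjoint \emph{blocks} of $12kM$ consecutive bands. Then $J\ge\sqrt d$ and $12kMJ\ge d$. A \emph{guess} for a block consists of
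\begin{itemize}
\item $k$ of its bands, each directly followed by at least $3M-1$ bands of the block that are not chosen;
\item a set of at most $n^2/100$ squares in each chosen band.
\end{itemize}
There are at most $(12kM\cdot2^{3k^2})^k\le e^{k^4}$ guesses for a block.

Suppose we are given a guess for every block. In each chosen band, apply Lemma~\ref{Lem:Avoid}, translated vertically, to the centers of the chosen squares. The resulting heights are at least $9M-1$ apart, so Corollary~\ref{Cor:Layout} applies. Since $2/k<e^{-4n}$, we obtain a polynomial $p$ of degree $d$ that has, for each block, a root confined to the chosen bands minus the chosen squares. Taking the guesses independently and uniformly makes $p$ a random polynomial with finitely many values.

Now fix a set $S'\subset T_d$ of at most $n^2d/1000$ points. Call a band \emph{light} if it contains at most $n^2/100$ of them. At most $d/10$ bands are not light, so at least $J/2$ blocks contain at least $6kM$ light bands each. In such a block, consider the guess that consists of the light bands of ranks $3M,6M,\dots,3kM$, together with their squares that meet $S'$. If this guess is made, then the corresponding root is confined to $T_d\sm S'$. So $p$ has a root confined to $T_d\sm S'$ with probability at least
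\[
\delta'=1-\exp\bigl(-\tfrac12Je^{-k^4}\bigr).
\]
Clearly $\delta'>0$. If $\delta>0$, then $e^{-k^4}\ge(\delta/d)^{1/4}$, and hence
\begin{equation}\label{Eq:Failure}
\delta'\ge1-\exp\bigl(-\tfrac12(d\delta)^{1/4}\bigr)\ge1-e^{-2\delta}>\delta .
\end{equation}

Finally, let $S\subset\C$ be a random set of at most $n^2d/1000$ points. Choose $z_0\in\disk$ that almost surely does not belong to $S$; only countably many points are excluded. By Fubini's theorem, some value $p$ of our random polynomial has a root confined to $T_d\sm\Pi_d(S-z_0)$ with probability at least $\delta'$ over $S$. Put
\[
p_m(z)=p\bigl(e^{m\tau_d}(z-z_0)\bigr).
\]
For large $m$ we have $p_m\in\Pd$. The map $\Pi_d$ is invariant under multiplication by $e^{\tau_d}$. So Lemma~\ref{Lem:Confined} shows that, with probability at least $\delta'$, the set $S$ fails for $p_m$ for all large $m$. By Fatou's lemma, the lower limit of the failure probabilities for the $p_m$ is at least $\delta'>\delta$. Hence $\sigma(d,\delta)>n^2d/1000\ge c\,d\Lambda^2$. The statement about failure with high probability follows from \eqref{Eq:Failure} with $\delta=1/2$. All the polynomials used have simple roots.
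\end{proof}

\begin{Remark}\label{Rem:Full}
A starting point outside $U_\alpha$ may still converge to $\alpha$, through another component of the basin. Our construction does not control these components. The upper bound of Theorem~\ref{Thm:Main} holds a fortiori for full basins, but whether fewer points suffice for them remains open.
\end{Remark}

\begin{Remark}
The constant $c$ that comes from the proof is tiny, and the roots of our polynomials are clustered at many different scales. So there is no conflict with the experiments in \cite{SS,RSS}. We do not know whether $\sigma(d,\delta)/d\Lambda^2$ converges as $d\to\infty$.
\end{Remark}

\end{document}
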